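\documentclass[headings=small,parskip=half]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
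\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Motion of travelling wave solutions to reaction-diffusion equations driven by additive fractional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine scaling limits for the position of a spectrally stable front or pulse on the real line under additive noise of small amplitude $\eps$. The noise is smooth and homogeneous in space and fractional in time, with arbitrary Hurst index $H\in(0,1)$. A moving wave forgets the memory of the noise: for every $H$, it performs a Brownian motion with drift on the time scale $\eps^{-2}$. A reflection symmetric standing wave, such as the Allen--Cahn interface, undergoes a transition at $H=1/4$. For $H>1/4$ it follows a rough differential equation on the time scale $\eps^{-1/H}$. For $H\le 1/4$ it performs a Brownian motion, generated by the quadratic response to the noise, on the time scale $\eps^{-4}$, with a logarithmic correction at $H=1/4$. The drift and the diffusion coefficients are given explicitly in terms of the linearisation around the wave.
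\end{abstract}

\textbf{MSC (2020).} 35K57, 60F17, 60G22, 60H15, 60L20

\section{Introduction}

This article describes how a stable front or pulse of the reaction-diffusion system
\begin{equation}\label{det}
\partial_t u=D\partial_x^2u+f(u),\qquad (t,x)\in[0,\infty)\times\R,
\end{equation}
moves when it is exposed for a long time to weak noise with memory. By a travelling wave we mean a solution $\Phi(x-ct)$ of \eqref{det} with a fixed profile $\Phi$ and a speed $c\in\R$. If $c=0$, we speak of a standing wave. The basic examples are the Nagumo front and the Allen--Cahn interface. The perturbed equation reads
\begin{equation}\label{spde}
\begin{cases}
\mathrm dV(t)=\big(D\partial_x^2V(t)+f(V(t))\big)\dd t+\eps\, b\,\chi\dd W(t),\\
V(0)=\Phi .
\end{cases}
\end{equation}
Here $W$ is a fractional Brownian motion (fBm) in time with Hurst index $H\in(0,1)$, which is smooth and homogeneous in space. The vector $b$ is fixed, and $\chi$ is an optional cut-off far away from the wave.

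Saef and Stannat \cite{SS} proved that solutions of scalar equations of this kind stay close to the set of translates of $\Phi$, for a large class of self-similar drivers with H\"older continuous paths. Concentration estimates near stable equilibria under fractional noise are given in \cite{BB}. The question behind \cite{SS}, which comes from signal propagation in neurons, is how the Hurst index shows in the mesoscopic dynamics. The distance to the set of translates answers only part of it, since it does not say which translate is close. Yet the position of the wave is what one observes, for instance as the arrival time of a spike, and it is the one degree of freedom in which the effect of the noise accumulates.

For noise that is white in time, the position is well understood. Brassesco, De Masi and Presutti \cite{BDP} and Funaki \cite{Fun} showed that the Allen--Cahn interface diffuses, see \cite{XZZ} for a recent account and \cite{Kat} for the finite-dimensional counterpart. A drift appears for non-symmetric reaction terms \cite{BBu}. Moving waves were tracked by phase equations in \cite{St,KS,IM,HH,Mac}. In particular, Hamster and Hupkes \cite{HH} computed the speed correction and the diffusion coefficient under translation invariant noise. A limit theorem for pushed fronts with Wright--Fisher noise was recently obtained in \cite{EFHP}. This theory rests on It\^o calculus and the Markov property. Neither is available for $H\ne\frac12$, and we know of no earlier limit theorem for the position of a wave in that case.

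Our starting point is the phase adaptation of \cite{St,KS,SS}, which we combine with an expansion of the shape of the wave to fourth order. It produces a position $\gamma_\eps(t)=ct+Y_\eps(t)$ such that $V(t)$ is close to $\Phi(\cdot-\gamma_\eps(t))$ and, up to a negligible error,
\begin{equation}\label{introODE}
\dot Y_\eps=\eps F_1(t,Y_\eps)+\eps^2F_2(t,Y_\eps)+\eps^3F_3(t,Y_\eps)+\eps^4F_4(t,Y_\eps).
\end{equation}
The $F_n$ are stationary random fields, polynomial in the noise. We compare the flow of \eqref{introODE} with a discrete scheme, in the manner of Davie \cite{Dav} and Bailleul \cite{Bai}. The first two coefficients of the scheme are computed in Fourier variables. The remaining ones are controlled by a dyadic argument modelled on L\^e's stochastic sewing lemma \cite{Le}. In it, the orthogonality of martingale increments is replaced by the fact that, for $H\le\frac12$, arbitrary centred functionals of the noise on disjoint time intervals are orthogonal up to a factor $2$. This is a relative of the Gaussian decoupling inequalities of \cite{KLS,CDP}.

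The main results are Theorems \ref{thm:moving} and \ref{thm:standing}. Let $\beta$ denote a standard Brownian motion. If $c\neq0$, then for every $H\in(0,1)$,
\begin{equation}\label{intro1}
\gamma_\eps(\eps^{-2}t)-c\,\eps^{-2}t\ \Longrightarrow\ c_2t+\sigma_1\beta(t),\qquad \sigma_1>0 .
\end{equation}
Thus a moving wave diffuses normally, however strong the memory of the noise is. For a reflection symmetric standing wave we find instead
\begin{equation}\label{intro2}
\begin{aligned}
\gamma_\eps(\eps^{-1/H}t)&\ \Longrightarrow\ Y^*(t) &&\text{if } H>\tfrac14,\\
\gamma_\eps(\eps^{-4}|\log\eps|^{-1}t)&\ \Longrightarrow\ \sigma_2\beta(t) &&\text{if } H=\tfrac14,\\
\gamma_\eps(\eps^{-4}t)&\ \Longrightarrow\ \sigma_2\beta(t) &&\text{if } H<\tfrac14,
\end{aligned}
\end{equation}
where $\sigma_2>0$ and $Y^*$ solves a rough differential equation $\mathrm dY^*=B(\mathrm dt,Y^*)$ driven by a fractional Brownian field. Without symmetry, a standing wave obeys the first line of \eqref{intro2} for $H>\frac12$, and \eqref{intro1} for $H\le\frac12$, with $\sigma_1=0$ if $H<\frac12$. The constants are given in \eqref{c2}--\eqref{sigma2}. For $H=\frac12$ these statements are of the type known from the works above.

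The mechanisms behind these limits have precedents for ordinary differential equations. That a mean motion turns spatial into temporal decorrelation is familiar from turbulent diffusion \cite{KP}, and rough limits of equations with fast fractional coefficients were studied in \cite{GL}. The threshold $\frac14$ is the one at which the L\'evy area of fBm ceases to exist \cite{CQ}. Below it, the rescaled area converges to a Brownian motion \cite{Unt}. Hairer \cite{Hai} proved that finite-dimensional equations driven by mollified and suitably damped fBm with $H\le\frac14$ converge to diffusions along Lie brackets, and this is the closest relative of the last two lines of \eqref{intro2}. In \eqref{spde} nothing is mollified, since the relaxation of the wave provides the small time scale. Moreover, the effective driver in \eqref{introODE} is infinite-dimensional and nonlinear in the noise, and for $H<\frac14$ the fluctuations of the shape contribute to $\sigma_2$ at the same order as the area.

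The plan of the paper is the following. Section \ref{sec:prelim} lists the assumptions and defines the constants. Section \ref{sec:exist} fixes the notion of solution and constructs the fields $F_n$. In Section \ref{sec:path} we derive \eqref{introODE}, approximate its flow and estimate the coefficients of the approximation. Section \ref{sec:limits} contains the main theorems and their proofs. The Fourier computations are carried out in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Setting}

Constants $C$ never depend on $\eps$. We write $\|\cdot\|_p$ for the norm of $L^p(\PP)$, $\jb{x}=(1+x^2)^{1/2}$, $e_k(x)=e^{ikx}$ and $\jb{u,v}=\int_\R u\cdot v\dd x$, without complex conjugation. The space $BUC^j$ consists of the functions whose derivatives up to order $j$ are bounded and uniformly continuous, and $BUC=BUC^0$. We use freely that all $L^p(\PP)$-norms, $1\le p<\infty$, are equivalent on a finite sum of Wiener chaoses \cite[Theorem 5.10]{Jan}.

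\begin{assumption}\label{as:f}
The matrix $D\in\R^{d\times d}$ is diagonal with positive entries, and $b\in\R^d$. The map $f\colon\R^d\to\R^d$ is smooth, each of its derivatives grows at most polynomially, and $(f(u)-f(v))\cdot(u-v)\le C|u-v|^2$.
\end{assumption}

\begin{assumption}\label{as:W}
The field $W$ on $\R^2$ is real, centred and Gaussian with
\[
\E[W(t,x)W(s,z)]=\tfrac12\big(|t|^{2H}+|s|^{2H}-|t-s|^{2H}\big)\int_\R e^{ik(x-z)}g(k)\dd k ,
\]
where $g\ge0$ is an even Schwartz function and $H\in(0,1)$.
\end{assumption}

For an interval $I$, let $\cF_I$ be the $\sigma$-algebra generated by the increments $W(t,x)-W(s,x)$ with $s,t\in I$ and $x\in\R$. Fix a smooth $\theta\colon\R\to[0,1]$ with $\theta=1$ on $[-1,1]$ and support in $(-2,2)$. We set
\[
R=\eps^{-5},\qquad \theta_R=\theta(\cdot/R),\qquad \|u\|_{\mathrm{loc}}=\sup_{|z|\le R/4}\|u\|_{L^2(z,z+1)} .
\]
In \eqref{spde} we allow both $\chi\equiv1$ and $\chi=\theta_R$. With the second choice the driver is an fBm with values in every $L^p(\R)$, as in \cite{SS}.

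\subsection{Travelling wave solutions}

\begin{assumption}\label{as:TW}
The profile $\Phi\colon\R\to\R^d$ is non-constant, bounded together with all its derivatives, and solves $D\Phi''+c\Phi'+f(\Phi)=0$.
\end{assumption}

\begin{assumption}\label{as:gap}
On $BUC$, the operator $\cL=D\partial_x^2+c\partial_x+f'(\Phi)$ has $0$ as an algebraically simple eigenvalue. The rest of its spectrum lies in $\{\operatorname{Re}\lambda\le-2\kappa_*\}$ for some $\kappa_*\in(0,\frac12]$. The spectral projection for $0$ is $u\mapsto\jb{u,\psi}\Phi'$, with a real Schwartz function $\psi$. Finally, the noise acts on the position, in the sense that $\mu_0>0$, where
\[
q(k)=\jb{be_k,\psi},\qquad \mu_j=\int_\R k^j|q(k)|^2g(k)\dd k .
\]
\end{assumption}

\begin{definition}
The wave is \emph{symmetric} if $c=0$ and there is a diagonal matrix $\Sigma$ with entries $\pm1$ such that $f(\Sigma u)=\Sigma f(u)$, $\Sigma\Phi(-x)=\Phi(x)$ and $\Sigma b\in\{b,-b\}$.
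\end{definition}

\begin{example}\label{ex}
Let $d=D=b=1$, $g\not\equiv0$ and $f(u)=(1-u^2)(u-a)$ with $|a|<1$. The monotone front between $-1$ and $1$ satisfies Assumptions \ref{as:TW} and \ref{as:gap}, with $\psi$ proportional to $e^{cx}\Phi'$, see \cite[Section 5.4]{Hen}. Here $\mu_0>0$ because $q$ is analytic and $q(0)\ne0$. For $a\neq0$ this is the Nagumo front and $c\ne0$. For $a=0$ it is the Allen--Cahn interface, which is symmetric with $\Sigma=-1$. Even standing pulses of systems are symmetric with $\Sigma=\id$.
\end{example}

Put $\cA u=\cL u-\jb{u,\psi}\Phi'$. This operator is sectorial on $BUC$, its spectrum lies in $\{\operatorname{Re}\lambda\le-2\kappa_*\}$, the domain of $\cA^j$ is $BUC^{2j}$, and $\jb{\cA u,\psi}=-\jb{u,\psi}$. The standard estimates for analytic semigroups \cite{Lun} give, for $t>0$ and $\omega\in\R$,
\begin{equation}\label{semigroup}
\begin{gathered}
\|e^{t\cA}\|_{BUC^{2j}\to BUC^{2j}}\le C_je^{-\kappa_*t},\qquad
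\|e^{t\cA}\|_{BUC\to BUC^1}\le Ct^{-1/2}e^{-\kappa_*t},\\
\|(i\omega-\cA)^{-1}\|_{BUC\to BUC}\le C\jb{\omega}^{-1}.
\end{gathered}
\end{equation}
Since $e^{t\cA}$ is an integral operator, the first bound also holds for $L^p(\PP)$-valued functions of $x$. To see this, test against a random variable in the dual space.

The limits are expressed through $c_H=\Gamma(2H+1)\sin(\pi H)/(2\pi)$ and the quadratic response
\[
\cK(\omega,k,l)=\tfrac12\Big\langle f''(\Phi)\big[(i\omega-\cL)^{-1}be_k,\,(-i\omega-\cL)^{-1}be_l\big],\psi\Big\rangle,\qquad\omega\neq0 .
\]
With the convention $0^0=1$, we define
\begin{align}
c_2&=-c_H\int_\R\Big(\int_\R\cK(\omega,k,-k)\,|\omega-ck|^{1-2H}g(k)\dd k\Big)\dd\omega,\label{c2}\\
\sigma_1^2&=2\pi c_H\int_\R|ck|^{1-2H}|q(k)|^2g(k)\dd k,\label{sigma1}\\
\sigma_2^2&=\begin{cases}
4\pi c_H^2\displaystyle\int_{\R^3}|\cK(\omega,k,l)|^2|\omega|^{2-4H}g(k)g(l)\dd\omega\dd k\dd l,&H<\frac14,\\[2mm]
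\frac12\mu_0\mu_2,&H=\frac14 .
\end{cases}\label{sigma2}
\end{align}
Appendix \ref{app:B} shows that each constant is finite in the range where it is used.

\section{Existence of solutions and of their expansion}\label{sec:exist}

Assumptions \ref{as:f} to \ref{as:gap} are in force from now on.

\begin{definition}
A continuous random field $V$ on $[0,\infty)\times\R$ is a \emph{solution} of \eqref{spde} if the following holds almost surely. We have $V(0)=\Phi$, the field $V$ grows at most polynomially in $x$, locally uniformly in $t$, and $U=V-\eps b\chi W$ is of class $C^{1,2}$ for $t>0$ with $\partial_tU=D\partial_x^2V+f(V)$.
\end{definition}

\begin{remark}
For globally Lipschitz $f$, a solution is obtained by Picard iteration in a polynomially weighted supremum norm. For $d=1$, the functions $\pm Ce^{Ct}\jb{x}^r$ with large $C$ and $r$ are barriers for $U$ on bounded time intervals, so a solution is obtained as a limit of solutions on bounded domains. This covers Example \ref{ex}. For other systems our results apply to any solution. Uniqueness follows from the next lemma.
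\end{remark}

\begin{lemma}\label{lem:energy}
Let $V$, $\bar V$ and $\mathcal E$ be continuous and polynomially bounded in $x$, locally uniformly in $t$. Suppose that $u=V-\bar V$ is of class $C^{1,2}$ for $t>0$ and solves $\partial_tu=D\partial_x^2u+f(V)-f(\bar V)+\mathcal E$. Then
\[
\int|u(t)|^2e^{-\jb x}\dd x\le e^{Ct}\Big(\int|u(0)|^2e^{-\jb x}\dd x+\int_0^t\!\!\int|\mathcal E|^2e^{-\jb x}\dd x\dd s\Big).
\]
\end{lemma}

\begin{proof}
Test the equation with $\eta^2u$, where $\eta=e^{-\jb x/2}\theta(x/L)$. We have $\int\eta^2u\cdot D\partial_x^2u\le C\int(\eta')^2|u|^2$, and Assumption \ref{as:f} bounds the reaction term. Integrate in time, let $L\to\infty$ and apply Gr\"onwall's lemma.
\end{proof}

\subsection{A stationary expansion around the wave}

In the frame that moves with speed $c$, the driver and the associated Ornstein--Uhlenbeck field are
\[
X(t,x)=W(t,x+ct)-c\int_0^t\partial_xW(s,x+cs)\dd s,\qquad Z(t,x)=\int_{-\infty}^te^{-(t-s)}\dd X(s,x).
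\]
The last integral is defined by parts. The spectral representation of fBm yields, with $\xi=(\omega,k)$,
\begin{equation}\label{spectral}
Z(t,x)=\int_{\R^2}\frac{e^{i(\omega t+kx)}}{1+i\omega}\cM(\mathrm d\xi),\qquad \nu(\mathrm d\xi)=c_H|\omega-ck|^{1-2H}g(k)\dd\omega\dd k ,
\end{equation}
where $\cM$ is a Hermitian Gaussian random measure with control measure $\nu$. For a Schwartz function $\varphi$,
\begin{equation}\label{doppler}
\omega\mapsto\int\varphi(k)|\omega-ck|^{1-2H}\dd k\quad
\begin{cases}\text{is a multiple of }|\omega|^{1-2H}&\text{if }c=0,\\
\text{is smooth and }O(\jb\omega^{1-2H})&\text{if }c\ne0,\end{cases}
\end{equation}
since in the second case it is a convolution with $\varphi(\cdot/c)/|c|$.

Let $\mathcal R$ be the class of random fields $u(t,y,x)$ that are smooth in $(y,x)$ and such that every derivative $\tilde u=\partial_y^i\partial_x^ju$ satisfies, for all $p<\infty$ and uniformly in all arguments,
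\[
\|\tilde u(t,y,x)\|_p\le C,\qquad\|\tilde u(t,y,x)-\tilde u(s,y,x)\|_p\le C|t-s|^H .
\]
The variable $y$ stands for the position of the wave, and $x$ for the distance from it. By Kolmogorov's criterion, $\tilde u$ is locally H\"older continuous, and its suprema over unit cubes have uniformly bounded moments of all orders. A union bound then gives, for every $\kappa>0$, an almost surely finite $\Xi$ with
\begin{equation}\label{growth}
|\tilde u(t,y,x)|\le\Xi\,(1+|t|+|y|+|x|)^\kappa .
\end{equation}

Put $\mathcal Su(t)=\int_0^\infty e^{r\cA}u(t-r)\dd r$, where $\cA$ acts on $x$, and $Z_y(t,x)=Z(t,x+y)$. We define
\begin{equation}\label{vn}
\begin{gathered}
v_1=bZ_y+\mathcal S(\cA+1)bZ_y,\qquad v_n=\mathcal SG_n\quad(n=2,3,4),\qquad F_n(t,y)=-\jb{v_n(t,y,\cdot),\psi},\\
G_n=\sum_{i+j=n}F_i\,(\partial_x-\partial_y)v_j+\sum_{l=2}^n\frac1{l!}\sum_{i_1+\dots+i_l=n}f^{(l)}(\Phi)[v_{i_1},\dots,v_{i_l}],
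\end{gathered}
\end{equation}
where all summation indices are at least $1$.

\begin{lemma}\label{lem:fields}
\begin{enumerate}
\item The fields $v_n$ and $F_n$ belong to $\mathcal R$, lie in the sum of the Wiener chaoses of order at most $n$, and are jointly stationary in $(t,y)$. They satisfy $\partial_t(v_1-bX(t,x+y))=\cA v_1$ and $\partial_tv_n=\cA v_n+G_n$ for $n\ge2$.
\item If $c=0$, there is $\lambda>0$ such that every derivative $\tilde u$ of $v_n$ or $F_n$ satisfies, for all $p<\infty$ and $L\ge0$,
\[
\big\|\tilde u(t)-\E[\tilde u(t)\,|\,\cF_{[t-L,t]}]\big\|_p\le Ce^{-\lambda L}\quad\text{uniformly in }t,y,x.
\]
\item If the wave is symmetric, then $(-F_n(t,-y))_{n,t,y}$ has the same law as $(F_n(t,y))_{n,t,y}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{spectral} and \eqref{doppler}, $Z_y\in\mathcal R$. The class $\mathcal R$ is stable under products, derivatives in $x$ and $y$, multiplication by $f^{(l)}(\Phi)$ and pairing with $\psi$. By \eqref{semigroup} it is also stable under $\mathcal S$. The identity $\partial_t\mathcal Su=\cA\mathcal Su+u$ holds in $L^p(\PP)$, and hence pathwise by continuity. Together with $\partial_t(Z-X)=-Z$, this proves (1).

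For (2), it suffices to find any $\cF_{[t-L,t]}$-measurable approximation with the stated error, since the conditional expectation is at most twice as far away. For $Z$ we take $Z(t)-e^{-L}Z(t-L)$. For products and the other operations at fixed time, we approximate each factor. For $\mathcal Su$ we discard the integral over $r>L/2$ and approximate $u(t-r)$ with memory $L/2$ in the rest.

For (3), let $\Sigma b=\pm b$ and replace $W(t,x)$ by $\pm W(t,-x)$, which has the same law. The map $u\mapsto\Sigma u(-\cdot)$ commutes with $\cL$ and sends $\Phi'$ to $-\Phi'$. It therefore changes the sign of $\jb{u,\psi}$ and commutes with $\cA$. By induction in \eqref{vn}, $v_n(t,y,x)$ is replaced by $\Sigma v_n(t,-y,-x)$, and $F_n(t,y)$ by $-F_n(t,-y)$.
\end{proof}

\section{Pathwise analysis of the phase}\label{sec:path}

\subsection{Phase adaptation}

We first show that the position of the wave solves the random differential equation \eqref{introODE}, up to a small error.

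\begin{proposition}\label{prop:reduction}
Let $V$ be a solution of \eqref{spde}. There are absolutely continuous processes $Y_\eps$ with $Y_\eps(0)=0$ and the following property. Put $\gamma_\eps(t)=ct+Y_\eps(t)$ and let $\tau\ge1$ and $\kappa\in(0,\frac12)$. With probability tending to one as $\eps\to0$, we have for all $t\le\tau\eps^{-4}$ and $1\le N\le4$
\begin{gather}
\|V(t)-\Phi(\cdot-\gamma_\eps(t))\|_{\mathrm{loc}}\le\eps^{1-\kappa},\label{close}\\
\Big|\dot Y_\eps(t)-\sum_{n\le N}\eps^nF_n(t,Y_\eps(t))\Big|\le\eps^{1-\kappa}e^{-\kappa_*t/2}+\eps^{N+1-\kappa}.\label{phaseODE}
\end{gather}
\end{proposition}

\begin{remark}
Since $\Phi'\not\equiv0$, any other continuous process that starts at $0$ and satisfies \eqref{close} differs from $\gamma_\eps$ by $O(\eps^{1-\kappa})$. Our limit theorems therefore do not depend on the way the wave is tracked.
\end{remark}

\begin{proof}
We construct a field $\tilde V$ that solves the equation exactly in a large window around the wave, and then compare it with $V$.

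\emph{Step 1: the ansatz.} Put $v^\eps=\sum_{n\le4}\eps^nv_n$, $F^\eps=\sum_{n\le4}\eps^nF_n$, $\cN(u)=f(\Phi+u)-f(\Phi)-f'(\Phi)u$ and
\[
\Res=F^\eps(\partial_x-\partial_y)v^\eps+\cN(v^\eps)-\sum_{n=2}^4\eps^nG_n .
\]
By the choice of $G_n$ and Taylor's formula, $|\Res|$ is at most $\eps^5$ times a polynomial in the moduli of the $F_n$, the $v_n$ and their first derivatives. For $\gamma(t)=ct+Y(t)$ we make the ansatz
\[
\tilde V(t,x+\gamma(t))=\Phi(x)+v^\eps(t,Y(t),x)+w(t,x),
\]
and we adapt the phase according to $\dot Y=-\jb{\tilde V(t,\cdot+\gamma)-\Phi,\psi}$, that is,
\begin{equation}\label{Yeq}
\dot Y=F^\eps(t,Y)-\jb{w,\psi},\qquad Y(0)=0 .
\end{equation}
Then $\cL(v^\eps+w)+\dot Y\Phi'=\cA(v^\eps+w)$. The rough part of $\tilde V(t,x)$ is $\eps bZ(t,x-ct)$, which does not depend on $Y$ and differs from $\eps bW(t,x)$ by a field that is $C^1$ in time. The chain rule and Lemma \ref{lem:fields}(1) thus give
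\begin{equation}\label{defect}
\big[\partial_t(\tilde V-\eps bW)-D\partial_x^2\tilde V-f(\tilde V)\big](t,\cdot+\gamma)=\partial_tw-\cA w-\mathcal Q,
\end{equation}
where, with $v^\eps$ and $\Res$ evaluated at $y=Y(t)$,
\[
\mathcal Q=\dot Y\partial_xw-\jb{w,\psi}(\partial_x-\partial_y)v^\eps+\cN(v^\eps+w)-\cN(v^\eps)+\Res .
\]
We let $(Y,w)$ solve \eqref{Yeq} together with
\begin{equation}\label{weq}
\partial_tw=\cA w+\theta_R\mathcal Q,\qquad w(0)=-\theta_Rv^\eps(0,0,\cdot).
\end{equation}
The nonlinear terms are locally H\"older in $t$ and locally Lipschitz from $\R\times BUC^1$ to $\R\times BUC$. Hence there is a unique classical solution, which persists as long as it is bounded in $\R\times BUC^1$, see \cite[Section 7.1]{Lun}. Let $Y_\eps$ be $Y$ stopped when $\|w\|_{C^1}\ge\eps^{1/2}$ or $|Y|\ge R$ for the first time.

\emph{Step 2: the remainder.} Consider the region $t\le\tau\eps^{-4}$, $|y|\le R$, $|x|\le2R$. By \eqref{growth}, with probability tending to one, the $v_n$, the $F_n$ and their derivatives up to order two are bounded there by $\eps^{-\kappa/2}$, and $|\Res|\le\eps^{5-\kappa/2}$. On this event and before the stopping time,
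\[
\|\theta_R\mathcal Q\|_\infty\le C\eps^{1/2}\|w\|_{C^1}+\eps^{5-\kappa/2}.
\]
Duhamel's formula and \eqref{semigroup} give
\[
\|w(t)\|_{C^1}\le C\eps^{1-\kappa/2}e^{-\kappa_*t}+C\int_0^t\frac{e^{-\kappa_*(t-s)}}{\sqrt{t-s}}\big(\eps^{1/2}\|w(s)\|_{C^1}+\eps^{5-\kappa/2}\big)\dd s .
\]
Divide by $\eps^{1-\kappa/2}e^{-\kappa_*t/2}+\eps^{5-\kappa/2}$ and take the supremum over $t$. For small $\eps$ the term with $\eps^{1/2}$ is absorbed, so that
\[
\|w(t)\|_{C^1}\le C\big(\eps^{1-\kappa/2}e^{-\kappa_*t/2}+\eps^{5-\kappa/2}\big).
\]
In particular $|\dot Y|\le1$. So no stopping occurs up to time $\tau\eps^{-4}$, and $|\gamma|\le R/2$ until then. The bound \eqref{phaseODE} now follows from \eqref{Yeq}. We also obtain \eqref{close} for $\tilde V$, with $C\eps^{1-\kappa/2}$ on the right.

\emph{Step 3: comparison.} Let $\bar V=\tilde V+\eps b(\chi-1)W$. By \eqref{defect} and \eqref{weq}, Lemma \ref{lem:energy} applies to $u=V-\bar V$, and both $u(0)$ and $\mathcal E$ vanish for $|x|\le R/2$. By \eqref{growth} and the polynomial growth of $W$ and its spatial derivatives, both are bounded by $(R+|x|)^C$ with probability tending to one. Since $t\le\tau\eps^{-4}=o(R)$, we get $\int|u(t)|^2e^{-\jb x}\dd x\le e^{-2R/5}$ for small $\eps$. Therefore $\|V(t)-\tilde V(t)\|_{\mathrm{loc}}^2\le e^{-R/10}$, which proves \eqref{close}.
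\end{proof}

\subsection{Discrete approximation of the phase flow}\label{sec:scheme}

Fix $\tau\in\mathbb N$, an exponent $\alpha\in[\frac14,1)$ and a time scale $T=T_\eps\to\infty$ with
\begin{equation}\label{epsT}
\eps\le T^{-\alpha}.
\end{equation}
Put $N=\lfloor1/\alpha\rfloor$, so that $N\le4$ and $(N+1)\alpha>1$. In this subsection we use only the following properties of $F_1,\dots,F_N$. The field $F_n$ lies in the chaoses of order at most $n$. The fields are jointly stationary and smooth in $y$, and piecewise continuous in $t$. The suprema of each $\partial_y^jF_n$ over unit squares have uniformly bounded moments of all orders.

Let $\phi_{s,t}$ be the flow of the vector field $\sum_{n\le N}\eps^nF_n(t,\cdot)$. It is globally defined, because this field grows sublinearly. Let $\Psi_n([s,t],y)$ be the coefficient of $\eps^n$ in the Taylor expansion of $\phi_{s,t}(y)$ at $\eps=0$. For families $A=(A_i)$ and $A'=(A'_j)$ of functions of $y$, put
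\[
\cP_n(A',A)=\sum_{l\ge1}\ \sum_{j+i_1+\dots+i_l=n}\frac1{l!}\,(\partial_y^lA'_j)\,A_{i_1}\cdots A_{i_l}.
\]
All indices are at least $1$, so only orders below $n$ occur. Comparing coefficients in the differential equation gives
\begin{equation}\label{picard}
\Psi_n([s,t])=\int_s^t\big(F_n(r)+\cP_n(F(r),\Psi([s,r]))\big)\dd r .
\end{equation}
Thus $\Psi_n$ is a finite sum of at most $n$-fold iterated integrals of products of derivatives of the $F_i$. It lies in the chaoses of order at most $n$ and is stationary in $y$.

Let $\cD_m$ be the set of intervals $[i2^{-m},(i+1)2^{-m}]\subset[0,\tau]$, and let $I'$ and $I''$ denote the left and right half of an interval $I$. Define $m_\eps$ by $1\le T2^{-m_\eps}<2$. For $I=[s,t]$ we set
\[
\Theta_n(I,y)=\eps^n\Psi_n(TI,y),\qquad \phi_I=\phi_{Ts,Tt},\qquad\bar\phi_I=\id+\sum_{n\le N}\Theta_n(I).
\]
Comparing coefficients in $\phi_I=\phi_{I''}\circ\phi_{I'}$ gives Chen's relation
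\begin{equation}\label{chen}
\Theta_n(I)=\Theta_n(I')+\Theta_n(I'')+\cP_n(\Theta(I''),\Theta(I')).
\end{equation}
If $I_0,I_1,\dots$ are the consecutive intervals of $\cD_m$, the scheme of level $m$ is $y_0=0$, $y_{i+1}=\bar\phi_{I_i}(y_i)$. Let $Y^{\eps,m}$ be the piecewise linear function with $Y^{\eps,m}(i2^{-m})=y_i$.

\begin{proposition}\label{prop:scheme}
Suppose that for all $n\le N$ and $j\ge0$,
\begin{equation}\label{B}
\|\partial_y^j\Theta_n(I,y)\|_2\le C_j|I|^{n\alpha},\qquad I\in\cD_m,\quad0\le m\le m_\eps .
\end{equation}
Let $Y_\eps$ be absolutely continuous with $Y_\eps(0)=0$, and put $\rho=\dot Y_\eps-\sum_{n\le N}\eps^nF_n(\cdot,Y_\eps)$. If $\int_0^{\tau T}|\rho|\dd t\to0$ in probability, then for every $\eta>0$,
\[
\lim_{m\to\infty}\limsup_{\eps\to0}\PP\Big(\sup_{t\le\tau}|Y_\eps(Tt)-Y^{\eps,m}(t)|>\eta\Big)=0 .
\]
\end{proposition}

\begin{proof}
Choose $\alpha'<\alpha$ with $\vartheta=(N+1)\alpha'>1$. For a large number $M$, put $\delta_m=(\sqrt M\,2^{-m})^{\alpha'}$. The constants below do not depend on $M$. Consider the event on which, for all $n\le N$, $m\le m_\eps$ and $I\in\cD_m$,
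\begin{equation}\label{good}
\|\Theta_n(I)\|_{C^{N+2}[-3M,3M]}\le\delta_m^n,\qquad\sup_{t\le\tau T}\eps^n\|F_n(t)\|_{C^{N+2}[-3M,3M]}\le\delta_{m_\eps}^n .
\end{equation}
By \eqref{B}, \eqref{epsT}, equivalence of moments, Sobolev embedding and a union bound, it fails with probability at most
\[
C_p\sum_{m\ge0}2^mM\big(M^{-\alpha'/2}2^{-m(\alpha-\alpha')}\big)^p\le C/M
\]
if $p$ is large. From now on we work on this event.

\emph{Step 1: one step of the scheme.} Let $O_m=\{|y|\le3M-2N\sum_{l\ge m}\delta_l\}$ and
\[
E_m=\max_{I\in\cD_m}\|\phi_I-\bar\phi_I\|_{C^1(O_m)} .
\]
We claim that there are constants $A$ and $\delta_*>0$ such that
\begin{equation}\label{onestep}
E_m\le A\delta_m^{N+1}\qquad\text{whenever }m\le m_\eps\text{ and }\delta_m\le\delta_* .
\end{equation}
For $m=m_\eps$, write $\delta=\delta_{m_\eps}$ and consider the flow of $\sum_n\lambda^n\delta^{-n}\eps^nF_n$ for $\lambda\in[0,\delta]$. The time interval has length at most $2$, and the coefficients $\delta^{-n}\eps^nF_n$ are bounded by $1$ in $C^{N+2}$. Taylor's formula in $\lambda$, evaluated at $\lambda=\delta$, gives $E_{m_\eps}\le C\delta^{N+1}$.

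Now assume \eqref{onestep} for $m+1$, let $A\delta_*^N\le1$, and let $I\in\cD_m$. Then $\phi_{I'}$ and $\bar\phi_{I'}$ are $C\delta_m$-close to the identity in $C^1$ and map $O_m$ into $O_{m+1}$. We write
\[
\phi_I-\bar\phi_I=(\phi_{I''}-\bar\phi_{I''})\circ\phi_{I'}+\big(\bar\phi_{I''}\circ\phi_{I'}-\bar\phi_{I''}\circ\bar\phi_{I'}\big)+\big(\bar\phi_{I''}\circ\bar\phi_{I'}-\bar\phi_I\big).
\]
Each of the first two terms has $C^1(O_m)$-norm at most $(1+C\delta_m)E_{m+1}$. In the third, expand $\Theta_j(I'')\circ\bar\phi_{I'}$ by Taylor's formula to order $N-j$. The terms of total order at most $N$ cancel by \eqref{chen}, and by \eqref{good} the rest is at most $C\delta_m^{N+1}$ in $C^1$. Hence
\[
E_m\le\big(2^{1-\vartheta}(1+C\delta_*)A+C\big)\delta_m^{N+1}.
\]
Since $2^{1-\vartheta}<1$, the claim follows if $A$ is chosen large and then $\delta_*$ small. We also take $\delta_*$ so small that $O_m\supset[-2M,2M]$ in \eqref{onestep}.

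\emph{Step 2: stability of the flow.} Let $m_*$ be the first level with $\delta_m\le\delta_*$, so that $2^{m_*}\le C\sqrt M$. Every subinterval of $[0,\tau]$ is a concatenation of at most $C\sqrt M$ intervals from $\cD_{m_*}$, at most two intervals from each finer level up to $m_\eps$, and at most two pieces of intervals from $\cD_{m_\eps}$. By \eqref{good} and \eqref{onestep}, the flow over a part of level $l$ is $C\delta_l$-close to the identity in $C^1[-2M,2M]$. For large $M$, all $0\le s\le t\le\tau T$ and $|y|\le M$, we conclude that
\[
|\phi_{s,t}(y)-y|\le C\sqrt M\le M/4,\qquad|\partial_y\phi_{s,t}(y)|\le e^{C\sqrt M}.
\]
In the same way, $|\phi_{s,t}(y)-y|\le C\delta_m$ if $[s,t]\subset TI$ with $I\in\cD_m$ and $m_*\le m\le m_\eps$.

\emph{Step 3: conclusion.} We have $\frac{\mathrm d}{\mathrm ds}\phi_{s,t}(Y_\eps(s))=\partial_y\phi_{s,t}(Y_\eps(s))\rho(s)$. As long as $|Y_\eps|\le M$, this gives
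\[
|Y_\eps(t)-\phi_{0,t}(0)|\le e^{C\sqrt M}\int_0^{\tau T}|\rho|\dd s .
\]
Likewise, as long as the scheme stays in $[-M/2,M/2]$, a telescoping sum and \eqref{onestep} give
\[
|y_i-\phi_{0,Ti2^{-m}}(0)|\le e^{C\sqrt M}\tau2^mA\delta_m^{N+1}.
\]
For fixed $M$, the first bound tends to $0$ in probability as $\eps\to0$, and the second tends to $0$ as $m\to\infty$. Since $|\phi_{0,t}(0)|\le M/4$, the two provisos then hold up to the final time. The interpolation adds an error of at most $C\delta_m$. The double limit in the statement is thus at most $C/M$, and $M$ is arbitrary.
\end{proof}

\subsection{Growth estimates on the coefficients}

We now distinguish three regimes. Each of them satisfies \eqref{epsT} for small $\eps$. The number $n_0$ is the order of the coefficient that drives the limit, and $\bar c$ is the limiting drift.
\begin{center}
\begin{tabular}{llcccc}
 & wave and Hurst index & $T$ & $\alpha$ & $n_0$ & $\bar c$\\ \hline
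(I) & $c\ne0$; or $c=0$ and $H\le\frac12$ & $\eps^{-2}$ & $\frac12$ & $1$ & $c_2$\\[1mm]
(II) & $c=0$ and $H>\frac12$; or symmetric and $H>\frac14$ & $\eps^{-1/H}$ & $H$ & $1$ & $0$\\[1mm]
(III) & symmetric and $H=\frac14$ & $\eps^{-4}|\log\eps|^{-1}$ & $\frac14$ & $2$ & $0$\\[1mm]
 & symmetric and $H<\frac14$ & $\eps^{-4}$ & $\frac14$ & $2$ & $0$
\end{tabular}
\end{center}
For $c=0$ we introduce the fractional Brownian field
\begin{equation}\label{Bfield}
B(t,y)=-\jb{bW(t,\cdot+y),\psi}.
\end{equation}
It is a field as in Assumption \ref{as:W}, with $g$ replaced by $|q|^2g$.

\begin{proposition}\label{prop:coeff}
In each of the three regimes, \eqref{B} holds. Moreover, for dyadic intervals $I$ and $J$:
\begin{enumerate}
\item[(a)] The finite-dimensional distributions of $\Theta_{n_0}$ converge to those of a centred Gaussian family. In regime (II), the limit of $\Theta_1([s,t],y)$ is $B(t,y)-B(s,y)$. In regimes (I) and (III), the limiting covariance of $\Theta_{n_0}(I,y)$ and $\Theta_{n_0}(J,y')$ has the form $|I\cap J|\,\mathcal C(y-y')$, with $\mathcal C(0)=\sigma_1^2$ and $\mathcal C(0)=\sigma_2^2$ respectively. In regime (III), $\Theta_1\to0$.
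\item[(b)] For $n_0<n\le N$ we have $\E\Theta_n(I,y)\to\bar c|I|$ and
\[
\lim_{l\to\infty}\limsup_{\eps\to0}\Big\|\sum_{J\in\cD_l,\,J\subset I}\Theta_n(J,y)-\bar c|I|\Big\|_2=0 .
\]
\end{enumerate}
\end{proposition}

The orders above $n_0$ in regimes (II) and (III) are handled by the following substitute for independence.

\begin{lemma}\label{lem:decouple}
Let $H\le\frac12$, and let $I_1,\dots,I_K$ be bounded intervals with disjoint interiors. If $\zeta_i\in L^2(\PP)$ is centred and $\cF_{I_i}$-measurable for each $i$, then
\[
\Big\|\sum_i\zeta_i\Big\|_2^2\le2\sum_i\|\zeta_i\|_2^2 .
\]
\end{lemma}

\begin{proof}
For $H=\frac12$ the $\zeta_i$ are independent. Let $H<\frac12$. Denote by $\mathcal H$ the first chaos, and by $\mathcal H_i$ the closed span of the increments within $I_i$. A finite linear combination $\zeta$ of increments corresponds to a step function $u\colon\R\to L^2(g\dd k)$, and by Plancherel's theorem
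\[
\|\zeta\|_2^2=c_H\int\|\hat u(\omega)\|^2|\omega|^{1-2H}\dd\omega=C_H\iint\frac{\|u(t)-u(s)\|^2}{|t-s|^{2-2H}}\dd s\dd t .
\]
If $u_i$ is supported in $I_i$ for each $i$, then for almost every $(s,t)$ at most two of the differences $u_i(t)-u_i(s)$ are non-zero. This proves the inequality for $\zeta_i\in\mathcal H_i$.

Expanding in an orthonormal basis, we obtain it for elements of $\mathcal H_i\otimes\mathcal H'$, for any Hilbert space $\mathcal H'$. The component of a general $\zeta_i$ in the chaos of order $n\ge1$ has its kernel in $\mathcal H_i^{\otimes n}\subset\mathcal H_i\otimes\mathcal H^{\otimes(n-1)}$. So the inequality holds in each chaos, and we sum over $n$.
\end{proof}

\begin{lemma}\label{lem:sew}
Let $H\le\frac12$ and $n\alpha>\frac12$, and assume \eqref{B} for all orders below $n$. Suppose that there is $\lambda>0$ such that, for $[s,t]=TI$ with $I\in\cD_m$ and $m\le m_\eps$, the variables $\zeta=\partial_y^j\Psi_n([s,t],y)$ are centred and satisfy
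\begin{equation}\label{local}
\big\|\zeta-\E[\zeta\,|\,\cF_{[s-L,t]}]\big\|_2\le C_j(t-s)^ne^{-\lambda L},\qquad L\ge0 .
\end{equation}
Then \eqref{B} and Proposition \ref{prop:coeff}(b), with $\bar c=0$, hold for the order $n$.
\end{lemma}

\begin{proof}
Fix $j$, $y$, $I\in\cD_m$ and $m\le l\le m_\eps$. For $J\in\cD_l$ with $J\subset I$, put
\[
\zeta_J=\begin{cases}\partial_y^j\big(\Theta_n(J)-\Theta_n(J')-\Theta_n(J'')\big)(y),&l<m_\eps,\\ \partial_y^j\Theta_n(J,y),&l=m_\eps.\end{cases}
\]
These variables are centred, and $\|\zeta_J\|_2\le C2^{-ln\alpha}$. For $l<m_\eps$ this follows from \eqref{chen}, the bounds for the lower orders and H\"older's inequality. For $l=m_\eps$ it follows from \eqref{picard} and \eqref{epsT}.

Let $\ell=T2^{-l}\ge1$ and $\zeta_J^0=0$. For $r\ge1$, let $\zeta_J^r$ be the conditional expectation of $\zeta_J$ given the increments on the union of $TJ$ and the $r$ preceding intervals of length $\ell$. By \eqref{local} and \eqref{epsT},
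\[
\|\zeta_J-\zeta_J^r\|_2\le C\eps^n\ell^ne^{-\lambda r\ell}\le C2^{-ln\alpha}e^{-\lambda r/2}.
\]
So $\zeta_J=\sum_{r\ge1}(\zeta_J^r-\zeta_J^{r-1})$, and the $r$-th term is centred and obeys the same bound. For fixed $r$, split the $2^{l-m}$ intervals $J$ into $r+1$ classes, in each of which the enlarged intervals do not overlap. Lemma \ref{lem:decouple} yields
\[
\Big\|\sum_J\zeta_J\Big\|_2\le C\sum_{r\ge1}(r+1)e^{-\lambda r/2}\,2^{(l-m)/2-ln\alpha}\le C2^{(l-m)/2-ln\alpha}.
\]
The sum of $\partial_y^j\Theta_n(J,y)$ over $J\in\cD_l$, $J\subset I$, equals the sum of all $\zeta_J$ over the levels $l,\dots,m_\eps$. Since $n\alpha>\frac12$, its norm is at most $C2^{(l-m)/2-ln\alpha}$. Taking $l=m$ gives \eqref{B}, and letting $l\to\infty$ gives (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coeff}]
Regime (I) is treated in Appendix \ref{app:I}. In regimes (II) and (III) we have $c=0$. Lemma \ref{lem:fields}(1) then gives $\partial_t(F_1-B)=-F_1$, that is,
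\begin{equation}\label{Psi1}
\Psi_1([s,t])=B(t)-B(s)-F_1(t)+F_1(s).
\end{equation}
Hence $\|\partial_y^j\Theta_1(I,y)\|_2\le C\eps(T|I|)^H$. As $H\le\alpha$ and $T|I|\ge1$, this is \eqref{B} for $n=1$. In regime (II), $\eps B(T\cdot,\cdot)$ has the law of $B$, so \eqref{Psi1} gives (a). If $H>\frac12$, then $N=1$ and we are done. In regime (III) we have $\eps T^H\to0$, so $\Theta_1\to0$. The assertions on $\Theta_2$ in this regime are proved in Appendix \ref{app:III}.

It remains to treat the orders $n_0<n\le N$ for a symmetric wave with $H\le\frac12$. For these, $n\alpha>\frac12$. By Lemma \ref{lem:fields}(3), $\Psi_n(I,y)$ has the law of $-\Psi_n(I,-y)$. Since $\Psi_n$ is stationary in $y$, it is centred together with all its derivatives. The bound \eqref{local} follows by approximating each factor in the iterated integrals \eqref{picard} as in Lemma \ref{lem:fields}(2). We conclude by Lemma \ref{lem:sew} and induction on $n$.
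\end{proof}

\section{Scaling limits of the position}\label{sec:limits}

Convergence in law refers to the topology of locally uniform convergence on $C([0,\infty))$. For standing waves, the limit involves the equation
\begin{equation}\label{rde}
\mathrm dY^*(t)=B(\mathrm dt,Y^*(t)),\qquad Y^*(0)=0,
\end{equation}
with $B$ from \eqref{Bfield}. We give it the Wong--Zakai meaning, as Coutin and Qian \cite{CQ} do for finitely many driving processes. Let $B^k$ be the piecewise linear interpolation of $B$ in time with mesh $2^{-k}$, and let $Y^k$ solve $\dot Y^k=\partial_tB^k(t,Y^k)$ with $Y^k(0)=0$.

\begin{proposition}\label{prop:WZ}
For $H>\frac14$, the processes $Y^k$ converge locally uniformly in probability to a process $Y^*$. It is non-degenerate: $2^{mH}Y^*(2^{-m})$ converges in law to $\mathcal N(0,\mu_0)$ as $m\to\infty$.
\end{proposition}

In the next two theorems, Assumptions \ref{as:f} to \ref{as:gap} hold, $V$ is a solution of \eqref{spde}, and $\gamma_\eps$ is its position from Proposition \ref{prop:reduction}. In particular, \eqref{close} holds on all the time scales that appear, with probability tending to one.

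\begin{theorem}\label{thm:moving}
Let $c\ne0$ and $H\in(0,1)$, or let $c=0$ and $H\le\frac12$. Then, as $\eps\to0$,
\[
\big(\gamma_\eps(\eps^{-2}t)-c\,\eps^{-2}t\big)_{t\ge0}\ \Longrightarrow\ \big(c_2t+\sigma_1\beta(t)\big)_{t\ge0},
\]
with $c_2$ and $\sigma_1$ from \eqref{c2} and \eqref{sigma1}. We have $\sigma_1>0$, except when $c=0$ and $H<\frac12$.
\end{theorem}

\begin{theorem}\label{thm:standing}
Let $c=0$. If $H\le\frac12$, assume in addition that the wave is symmetric. Then, as $\eps\to0$,
\[
\begin{aligned}
\big(\gamma_\eps(\eps^{-1/H}t)\big)_{t\ge0}&\ \Longrightarrow\ Y^* &&\text{if }H>\tfrac14,\\
\big(\gamma_\eps(\eps^{-4}|\log\eps|^{-1}t)\big)_{t\ge0}&\ \Longrightarrow\ \sigma_2\beta&&\text{if }H=\tfrac14,\\
\big(\gamma_\eps(\eps^{-4}t)\big)_{t\ge0}&\ \Longrightarrow\ \sigma_2\beta&&\text{if }H<\tfrac14,
\end{aligned}
\]
with $\sigma_2$ from \eqref{sigma2}. We have $0<\sigma_2<\infty$.
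\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:WZ} and Theorems \ref{thm:moving} and \ref{thm:standing}]
It suffices to prove convergence on $[0,\tau]$ for each $\tau\in\mathbb N$. By \eqref{phaseODE} and \eqref{epsT}, with probability tending to one,
\[
\int_0^{\tau T}|\rho|\dd t\le C\eps^{1-\kappa}+\tau\eps^{N+1-1/\alpha-\kappa},
\]
which tends to $0$ if $\kappa$ is small. By Proposition \ref{prop:coeff}, Proposition \ref{prop:scheme} therefore applies in all three regimes.

\emph{Step 1: limit points.} By \eqref{B}, the family of all $\Theta_n(I)$ is tight in a countable product of copies of $C^\infty(\R)$. Let $\Theta^0$ be a limit in law along some sequence $\eps\to0$. All moments converge, by equivalence of moments. So $\Theta^0$ is stationary in $y$ and satisfies \eqref{chen} and \eqref{B}.

Let $Y^{0,m}$ be the scheme built from $\Theta^0$. The scheme of level $m$ is a continuous function of the coefficients, so the $Y^{\eps,m}$ converge jointly in law to the $Y^{0,m}$. By Proposition \ref{prop:scheme}, $(Y^{0,m})_m$ is then a Cauchy sequence in probability. If $Y^0$ is its limit, the same proposition and \cite[Theorem 3.2]{Bil} show that $(\Theta,Y_\eps(T\cdot))\Rightarrow(\Theta^0,Y^0)$ along our sequence.

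For $I\in\cD_m$ and $n_0<n\le N$, iterating \eqref{chen} and using Proposition \ref{prop:coeff}(b) gives, in $L^2(\PP)$,
\begin{equation}\label{extension}
\Theta^0_n(I,y)=\bar c|I|+\lim_{l\to\infty}\sum_{i=m}^{l-1}\ \sum_{J\in\cD_i,\,J\subset I}\cP_n\big(\Theta^0(J''),\Theta^0(J')\big)(y).
\end{equation}
By induction on $n$, each $\Theta^0_n(I)$ is thus a measurable function of $(\Theta^0_{n_0}(J))_{J\subset I}$, and this function is determined by \eqref{extension} alone.

\emph{Step 2: regimes (I) and (III).} By Proposition \ref{prop:coeff}(a) and Step 1, the families $(\Theta_n^0(I))_{n\le N}$, $I\in\cD_m$, are independent. Each is stationary in $y$, and $y_i$ depends only on the families that precede $I_i$. Hence the vectors $(\Theta_n^0(I_i,y_i))_{n\le N}$ are independent and have the laws of $(\Theta_n^0(I_i,0))_{n\le N}$.

The terms of order $n_0$ form a centred Gaussian random walk whose steps have variance $\mathcal C(0)2^{-m}$. The terms of lower order vanish. The terms of higher order have total mean $\bar c2^{-m}$ per step, and by \eqref{B} their variance is at most $C2^{-2m(n_0+1)\alpha}\le C2^{-3m/2}$. By Kolmogorov's maximal inequality, their partial sums converge uniformly in probability to $\bar ct$. So $Y^0$ has the law of $\bar ct+\mathcal C(0)^{1/2}\beta(t)$, whichever sequence was chosen.

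The statement on $\sigma_1$ follows from \eqref{sigma1} and $\mu_0>0$. The one on $\sigma_2$ is shown at the end of Appendix \ref{app:III}.

\emph{Step 3: regime (II).} Here $\Theta_1^0$ has the law of the increments of $B$. By Step 1, $Y^0=\mathfrak Y(\Theta_1^0)$ for a measurable map $\mathfrak Y$ that is defined by \eqref{extension} and the scheme, and so does not depend on the sequence. Thus $Y_\eps(T\cdot)\Rightarrow\mathfrak Y(B)$.

It remains to show that $Y^k\to\mathfrak Y(B)$ in probability. Take $T=2^k$, $\eps=T^{-H}$ and $\alpha=H$, use the noise $T^HW(\cdot/T,\cdot)$, which has the law of $W$, and put
\[
F_1(t,y)=T^H\Big(B\big(\tfrac{\lfloor t\rfloor+1}T,y\big)-B\big(\tfrac{\lfloor t\rfloor}T,y\big)\Big),\qquad F_n=0\quad(n\ge2).
\]
These fields have the properties required in Section \ref{sec:scheme}. We have $Y^k(t)=\phi_{0,Tt}(0)$, and $\Theta_1([s,t])=B(t)-B(s)$ on all levels up to $m_\eps=k$. The left-hand side of \eqref{local} vanishes. The $\Psi_n$ are centred, because $-F_1(t,-y)$ has the law of $F_1(t,y)$ as a field. If $N\ge2$, Lemma \ref{lem:sew} therefore gives \eqref{B} and property (b).

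Step 1 now applies, with the same map $\mathfrak Y$, and yields $(B,Y^k)\Rightarrow(B,\mathfrak Y(B))$. Since the first component is fixed and the second component of the limit is a function of it, $Y^k$ converges in probability to $Y^*=\mathfrak Y(B)$.

Finally, \eqref{good} and \eqref{onestep} give $|Y^k(2^{-m})-B(2^{-m},0)|\le C\delta_m^2$ for $m_*\le m\le k$, with probability at least $1-C/M$. We have $\alpha'>1/(N+1)\ge H/2$, so $\delta_m^2=o(2^{-mH})$. As $B(t,0)$ has variance $\mu_0t^{2H}$, the last claim of Proposition \ref{prop:WZ} follows.
\end{proof}

We close with an informal reading of the results. The position accumulates the forcing that it sees at frequency zero. A wave of speed $c$ sees at frequency zero the mode $k$ that oscillates with frequency $|ck|$ in the laboratory frame. The singularity of the fractional spectrum at the origin is thereby averaged out, and the Hurst index survives in \eqref{sigma1} only through a constant and the weight $|ck|^{1-2H}$.

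A standing wave does see the singularity, and its linear response has size $\eps t^H$. For $H<\frac14$, pairs of modes with nearly opposite frequencies add a displacement of size $\eps^2t^{1/2}$, which is centred if the wave is symmetric. It reaches order one at time $\eps^{-4}$, before the linear response does. So lowering the Hurst index pins a symmetric wave for longer only down to $H=\frac14$. Our arguments rely on the Gaussian structure and on spatial smoothness. They do not cover the stable drivers of \cite{SS} or noise that is white in space.

\appendix
\section*{Appendix}

\section{Spectral representation of the first two fields}\label{app:A}

For a square integrable symmetric Hermitian kernel $K$, let $\mathcal I(K)$ denote the double Wiener--It\^o integral with respect to $\cM$. We recall from \cite{Maj} that $\|\mathcal I(K)\|_2^2=2\|K\|^2_{L^2(\nu\otimes\nu)}$. Further, the product of two single integrals with kernels $u_1$ and $u_2$ equals the double integral of the symmetrisation of $u_1\otimes u_2$, plus $\int u_1(\xi)u_2(-\xi)\,\nu(\mathrm d\xi)$. Put
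\[
u(\xi)=(i\omega-\cA)^{-1}be_k,\qquad a(\xi)=-\jb{u(\xi),\psi}=-\frac{q(k)}{1+i\omega}.
\]
By \eqref{spectral} and \eqref{vn}, $v_1$ and $F_1$ are single integrals with kernels $e^{i(\omega t+ky)}u(\xi)$ and $e^{i(\omega t+ky)}a(\xi)$. Write $u_j=u(\xi_j)$, $a_j=a(\xi_j)$ and $\Omega=\omega_1+\omega_2$. Since $F_2(t)=-\int_0^\infty e^{-r}\jb{G_2(t-r),\psi}\dd r$, the product formula gives
\begin{gather*}
F_2(t,y)=\mathcal I\big(e^{i(\Omega t+(k_1+k_2)y)}h\big)+\int h(\xi,-\xi)\,\nu(\mathrm d\xi),\\
h(\xi_1,\xi_2)=-\frac{\big\langle a_1(\partial_x-ik_2)u_2+a_2(\partial_x-ik_1)u_1+f''(\Phi)[u_1,u_2],\psi\big\rangle}{2(1+i\Omega)} .
\end{gather*}
Moving $\partial_x$ onto $\psi$ and using \eqref{semigroup}, we see that $h$ is continuous in $(\omega_1,\omega_2)$ and that
\begin{equation}\label{hbound}
|h(\xi_1,\xi_2)|\le C\frac{\jb{k_1}\jb{k_2}}{\jb{\omega_1}\jb{\omega_2}} .
\end{equation}

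\begin{lemma}\label{lem:K}
If $\omega_1=-\omega_2=\omega\neq0$, then
\[
\cK(\omega,k_1,k_2)=-h(\xi_1,\xi_2)+\frac{k_1-k_2}{2\omega}\,a_1a_2 .
\]
\end{lemma}

\begin{proof}
We have $\cL u_j=i\omega_ju_j-be_{k_j}-a_j\Phi'$ and $\cL\Phi'=0$. Hence
\[
(i\omega_j-\cL)^{-1}be_{k_j}=u_j-\frac{a_j}{i\omega_j}\Phi' .
\]
From $\partial_x\cL v=\cL\partial_xv+f''(\Phi)[\Phi',v]$ we get $\jb{f''(\Phi)[\Phi',v],\psi}=\jb{\partial_x\cL v,\psi}$. This vanishes for $v=\Phi'$. For $v=u_j$ it equals
\[
i\omega_j\jb{\partial_xu_j,\psi}+ik_j(1+i\omega_j)a_j-a_j\jb{\Phi'',\psi}.
\]
Insert these expressions into the definition of $\cK$. The terms with $\Phi''$ cancel, and we are left with
\[
2\cK=\big\langle f''(\Phi)[u_1,u_2]+a_1\partial_xu_2+a_2\partial_xu_1,\psi\big\rangle+i(k_1+k_2)a_1a_2+\frac{k_1-k_2}\omega a_1a_2 .
\]
Since $\jb{u_j,\psi}=-a_j$, the first two terms add up to $-2h$.
\end{proof}

\section{Estimates on the first two coefficients}\label{app:B}

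We put $\mathsf E_I(\omega)=\int_Ie^{i\omega r}\dd r$, so that $\int\mathsf E_I\overline{\mathsf E_J}\dd\omega=2\pi|I\cap J|$. By \eqref{picard},
\begin{equation}\label{Psi12}
\Psi_1([s,t])=\int_s^tF_1(r)\dd r,\qquad\Psi_2([s,t])=\int_s^tF_2(r)\dd r+\int_s^t\partial_yF_1(r)\,\Psi_1([s,r])\dd r .
\end{equation}

\subsection{Proof of Proposition \ref{prop:coeff} in regime (I)}\label{app:I}

Here $T=\eps^{-2}$ and $N=2$. Define
\[
s_j(\omega,y)=\frac{c_H}{1+\omega^2}\int k^je^{iky}|q(k)|^2|\omega-ck|^{1-2H}g(k)\dd k,\qquad s_j(\omega)=s_j(\omega,0).
\]
By \eqref{doppler}, in regime (I) these functions of $\omega$ are bounded, continuous and integrable. The function $s_1$ is odd and smooth, and it vanishes if $c=0$. In particular, $s_1(\omega)/\omega$ is integrable.

\emph{First order.} The field $\Theta_1$ is centred and Gaussian, and
\[
\|\partial_y^j\Theta_1(I,y)\|_2^2=\eps^2\int|\mathsf E_{TI}|^2s_{2j}\dd\omega\le C|I| .
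\]
By dominated convergence,
\[
\E[\Theta_1(I,y)\Theta_1(J,y')]=\int\mathsf E_I(z)\overline{\mathsf E_J(z)}\,s_0(z/T,y-y')\dd z\ \longrightarrow\ 2\pi|I\cap J|\,s_0(0,y-y').
\]
Since $2\pi s_0(0)=\sigma_1^2$, this proves (a).

\emph{Second order.} The contribution $\eps^2\int_{TI}\partial_y^jF_2\dd r$ has norm at most $C|I|$. For $j=0$ its variance is $2\int|\mathsf E_I(T\Omega)|^2|h|^2\dd(\nu\otimes\nu)$. This tends to $0$ by \eqref{hbound} and dominated convergence, because $\{\Omega=0\}$ is a null set. So this contribution converges in $L^2(\PP)$ to $|I|\int h(\xi,-\xi)\,\nu(\mathrm d\xi)$.

For a bounded Borel set $\Delta\subset\R^2$, the isometry and Plancherel's theorem give
\begin{equation}\label{triangle}
\operatorname{Var}\iint_\Delta\partial_y^iF_1(r)\,\partial_y^jF_1(r')\dd r\dd r'\le2\iint|\hat\one_\Delta|^2s_{2i}(\omega_1)s_{2j}(\omega_2)\dd\omega_1\dd\omega_2\le C|\Delta| .
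\end{equation}
Moreover, $\E[\partial_yF_1(r)F_1(r')]=-\int s_1(\omega)\sin(\omega(r-r'))\dd\omega$. With $\ell=t-s$, the last term of \eqref{Psi12} therefore has mean
\begin{equation}\label{mean}
-\ell\int\frac{s_1(\omega)}\omega\Big(1-\frac{\sin\omega\ell}{\omega\ell}\Big)\dd\omega .
\end{equation}
Its derivatives in $y$ are centred by stationarity. Applying \eqref{triangle} to a triangle and using \eqref{mean}, we obtain \eqref{B} for $n=2$.

Next, Lemma \ref{lem:K} gives $\cK(\omega,k,-k)=-h(\xi,-\xi)+k|a(\xi)|^2/\omega$. Hence the iterated integral \eqref{c2} converges, and
\[
c_2=\int h(\xi,-\xi)\,\nu(\mathrm d\xi)-\int\frac{s_1(\omega)}\omega\dd\omega .
\]
By \eqref{mean}, $\E\Theta_2(J,y)\to c_2|J|$ for every dyadic $J$. Finally, the double integrals in $\sum_{J\in\cD_l,J\subset I}\Theta_2(J,y)$ extend over a union of triangles of total area at most $T^22^{-l}$. By \eqref{triangle}, their sum has variance at most $C2^{-l}$. This proves (b). \qed

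\subsection{The second coefficient in regime (III)}\label{app:III}

Here $c=0$, the wave is symmetric and $H\le\frac14$. Put $\mathfrak l(\Lambda)=1$ if $H<\frac14$, and $\mathfrak l(\Lambda)=\log(2\Lambda)$ if $H=\frac14$. Let $\Lambda\ge1$ and $t-s\le\Lambda$. The error terms below are measured in $L^2(\PP)$, and the same bounds hold for all their derivatives in $y$.

\emph{Step 1: removal of the low frequencies.} Split $F_1=F^\sharp+F^\flat$, where $F^\sharp$ contains the frequencies $|\omega|>1/\Lambda$. Let $G^\sharp$ be the stationary antiderivative of $F^\sharp$ in time, obtained by dividing its kernel by $i\omega$. By \eqref{spectral}, $G^\sharp=O(\Lambda^H)$ and $F^\flat=O(\Lambda^{H-1})$. For $r\in[s,t]$ we have
\[
\Psi_1([s,r])=G^\sharp(r)+U(r),\qquad U(r)=-G^\sharp(s)+\int_s^rF^\flat\dd r' ,
\]
with $U=O(\Lambda^H)$ and $\dot U=O(\Lambda^{H-1})$. So $\int_s^t\partial_yF^\flat(r)\,\Psi_1([s,r])\dd r=O(\Lambda^{2H})$. An integration by parts gives $\int_s^t\partial_yF^\sharp\,U\dd r=O(\Lambda^{2H})$ as well. Therefore
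\[
\Psi_2([s,t])=\int_s^t\big(F_2+G^\sharp\partial_yF^\sharp\big)\dd r+O(\Lambda^{2H}).
\]
The field $F_2$ is centred by Lemma \ref{lem:fields}(3), and $G^\sharp\partial_yF^\sharp$ is centred because $|q|^2g$ is even. Thus
\begin{gather}
\Psi_2([s,t],y)=\mathcal I\big(\mathsf E_{[s,t]}(\Omega)\,e^{i(k_1+k_2)y}K_\Lambda\big)+O(\Lambda^{2H}),\label{Psi2}\\
K_\Lambda=h+\frac{a_1a_2}2\Big(\frac{k_2}{\omega_1}+\frac{k_1}{\omega_2}\Big)\one_{\{|\omega_1|,|\omega_2|>1/\Lambda\}} .\notag
\end{gather}
We absorb the temporal weights of $\nu\otimes\nu$ by setting $\tilde K_\Lambda=c_H|\omega_1\omega_2|^{1/2-H}K_\Lambda$.

\emph{Step 2: restriction to nearly opposite frequencies.} Put $\bar\Omega=|\Omega|+1/\Lambda$, so that $|\mathsf E_{[s,t]}(\Omega)|\le3/\bar\Omega$, and let
\[
\mathcal G=\{\min(|\omega_1|,|\omega_2|)>2\bar\Omega\}.
\]
By \eqref{hbound},
\[
|K_\Lambda|^2\le C\jb{k_1}^2\jb{k_2}^2\sum_{i=1,2}\jb{\omega_i}^{-2}\big(1+\omega_i^{-2}\one_{\{|\omega_i|>1/\Lambda\}}\big).
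\]
Outside $\mathcal G$, both $|\omega_1|$ and $|\omega_2|$ are at most $3\bar\Omega$. In the $i$-th term we use this bound for the weight of the other frequency, and integrate over $\omega_i$ at fixed $\Omega$. This gives
\[
\int\one_{\mathcal G^c}|\tilde K_\Lambda|^2\dd\omega_1\le C\jb{k_1}^2\jb{k_2}^2\Lambda^{2H}\bar\Omega^{1-2H}.
\]
The part of the kernel outside $\mathcal G$ therefore contributes at most $C\Lambda^{2H}\int\bar\Omega^{-1-2H}\dd\Omega\le C\Lambda^{4H}$ to the variance. So \eqref{Psi2} remains true with $\one_{\mathcal G}K_\Lambda$ in place of $K_\Lambda$.

On $\mathcal G$ the moduli of $\omega_1$ and $\omega_2$ are comparable and exceed $1/\Lambda$, so that
\begin{equation}\label{Kbound}
|\tilde K_\Lambda|\le C\jb{k_1}\jb{k_2}\,|\omega_1|^{-2H}\jb{\omega_1}^{-1}.
\end{equation}
Consequently,
\[
S_\Lambda(\Omega,k_1,k_2):=\int\one_{\mathcal G}|\tilde K_\Lambda|^2\dd\omega_1\le C\jb{k_1}^2\jb{k_2}^2\,\mathfrak l(\Lambda).
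\]
Take $\Lambda=t-s=T|I|$. Since $\Lambda^{4H}\le\Lambda$, we get
\[
\|\partial_y^j\Theta_2(I,y)\|_2^2\le C\eps^4T|I|\,\mathfrak l(T)\le C|I| ,
\]
which is \eqref{B} for $n=2$.

\emph{Step 3: the covariance.} From now on let $\Lambda=T$. The error in \eqref{Psi2}, multiplied by $\eps^2$, is $O(\eps^2T^{2H})$ and tends to $0$. Up to $o(1)$, the covariance of $\Theta_2(I,y)$ and $\Theta_2(J,y')$ is therefore
\[
2\eps^4T\int_{\R^3}\mathsf E_I(z)\overline{\mathsf E_J(z)}\,e^{i(k_1+k_2)(y-y')}S_T(z/T,k_1,k_2)\,g(k_1)g(k_2)\dd z\dd k_1\dd k_2 .
\]
Fix $z$, $k_1$ and $k_2$. If $H<\frac14$, then \eqref{Kbound}, dominated convergence and Lemma \ref{lem:K} give
\[
S_T(z/T,k_1,k_2)\to c_H^2\int|\cK(\omega,k_1,k_2)|^2|\omega|^{2-4H}\dd\omega .
\]
If $H=\frac14$, consider the range $A/T<|\omega_1|<1/A$. As $A\to\infty$, uniformly in this range and in $T$,
\[
|\omega_1|\,|\tilde K_T|^2=\tfrac14c_H^2|q(k_1)q(k_2)|^2(k_1-k_2)^2+o(1).
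\]
By \eqref{Kbound}, the remaining frequencies contribute $O(\log A)$. Hence
\[
\frac{S_T(z/T,k_1,k_2)}{\log T}\to\tfrac12c_H^2|q(k_1)q(k_2)|^2(k_1-k_2)^2 .
\]
In both cases the limit does not depend on $z$. By dominated convergence, the covariance converges to $|I\cap J|\,\mathcal C(y-y')$ for some function $\mathcal C$. For $H<\frac14$ we have $\eps^4T=1$, and $\mathcal C(0)$ is the first expression in \eqref{sigma2}. For $H=\frac14$ we have $\eps^4T\log T\to4$, $\mu_1=0$ and $c_H^2=1/(32\pi)$, so that $\mathcal C(0)=16\pi c_H^2\mu_0\mu_2=\frac12\mu_0\mu_2$.

\emph{Step 4: asymptotic normality.} Up to $o(1)$, a finite linear combination of the variables $\Theta_2(I,y)$ is a double integral. It thus has the law of $\sum_i\lambda_i(\eta_i^2-1)$, with independent standard Gaussians $\eta_i$. Here $\max_i|\lambda_i|$ is the norm of the integral operator on $L^2(\mathrm d\omega\,g\dd k)$ given by the weighted kernel. By \eqref{Kbound}, the modulus of this kernel is at most
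\[
C\eps^2\,\jb{k_1}\jb{k_2}\cdot\one_{\mathcal G}\,|\omega_1|^{-2H}\,\bar\Omega^{-1}.
\]
The factor in $(k_1,k_2)$ defines a bounded operator of rank one. The row and column integrals of the factor in $(\omega_1,\omega_2)$ are at most
\[
C\sup_{|\omega|>1/T}|\omega|^{-2H}\log(1+T|\omega|)\le CT^{2H}.
\]
By Schur's test, $\max_i|\lambda_i|\le C\eps^2T^{2H}\to0$. Since the variance $2\sum_i\lambda_i^2$ converges by Step 3, all cumulants of order three and higher tend to $0$. This proves (a).

It remains to check that $0<\sigma_2<\infty$. For $H=\frac14$ this follows from $\mu_0>0$. For $H<\frac14$, finiteness follows from \eqref{Kbound}. By Lemma \ref{lem:K}, $\omega\cK(\omega,k,l)\to\frac12(k-l)q(k)q(l)$ as $\omega\to0$. Since $\mu_0>0$, this limit is non-zero on a set of positive measure with respect to $g(k)g(l)\dd k\dd l$. Hence $\sigma_2>0$. \qed

\end{document}
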